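\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ou}{{\overline{1}}}
\newcommand{\la}{\lambda}

\title{Zoll surfaces and the embeddability of \\ three dimensional CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\sc abstract}. We find a complete system of equations for the Zoll
metrics of positive curvature on the two-sphere. The equations are homogeneous
polynomials in the conformal factor, generated by an explicit recursion, and no
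symmetry or closeness to the round metric is assumed. We derive them from a result
in CR geometry. The unit tangent bundle of a positively curved sphere carries a
one-parameter family of strictly pseudoconvex structures, which in the round case
are the antipodal quotients of the Rossi spheres. We prove that any one of them,
other than the circle invariant one, is embeddable if and only if the metric is
Zoll. The proof rests on an integral formula for the CR Paneitz operator, whose
non-negativity degenerates to an inequality along the geodesic flow.

\bigskip

\centerline{\bf AMS subject classification: 53C22, 32V30, 32V20, 53C28}

\begin{center}
{\Large Table of Contents}

\bigskip

\begin{tabular}{l}
1. Introduction and statement of the results \\
2. The structures $J_\la$ and an integral formula for the Paneitz operator \\
3. Proof of Theorem \ref{t:emb} \\
4. Some examples \\
5. Proof of Theorem \ref{t:eq} \\
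6. Appendix: two identities in pseudohermitian geometry
\end{tabular}
\end{center}

\section{Introduction and statement of the results}\label{s:in}

A smooth Riemannian metric on the two-sphere is called {\em Zoll} if all its
geodesics are simple closed curves of the same length. G.~Darboux found the
condition for a surface of revolution to have all its geodesics closed, and in 1903
O.~Zoll (\cite{Z}) gave the first smooth examples other than the round sphere. We
refer to \cite{Be} for this history. Ten years later P.~Funk (\cite{F}), following
a suggestion of D.~Hilbert, looked for the equations that the Zoll property imposes
on the conformal factor of a general metric. He found them to first order at the
round sphere: up to scaling, the variation must be an odd function. V.~Guillemin
proved in \cite{G} that every odd function does occur. C.~LeBrun and L.~Mason
(\cite{LM}) later attached to each Zoll metric a totally real surface in
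$\C\mathbb{P}^2$, and used it to parametrize the Zoll metrics near the round one.

Far from the round metric, periodicity of the geodesic flow can be recognized from
the spectrum of the Laplacian (\cite{DG}), or from the min-max values of the length
(\cite{MS}). As far as we know, the problem of writing down the equations on the
conformal factor themselves has remained open. In this paper we solve it for metrics
of positive curvature, by reducing it to a question in CR geometry.

A compact CR manifold is {\em embeddable} if it admits a smooth embedding into some
$\C^N$ whose components are CR functions. In dimension three a strictly pseudoconvex
structure need not be embeddable, the classical examples being the Rossi spheres
(\cite{R}). Embeddability is well understood for small perturbations of the standard
sphere and of some circle invariant structures (\cite{BE}, \cite{Bla}, \cite{E1},
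\cite{Le}, \cite{CE}), and for some families with a large symmetry group (see
e.g.\ \cite{HT}). It is in general hard to decide for a structure which is neither
symmetric nor close to a symmetric one.

\

\noindent Let $(\Sigma,g)$ be an oriented two-sphere with Gauss curvature $K>0$,
and let $M$ be its unit tangent bundle. For $v\in M$ we denote by $v^\perp$ the
rotation of $v$ by $\frac{\pi}{2}$, and by $X$ and $Y$ the horizontal lifts at $v$
of $v$ and $v^\perp$. Thus $X$ generates the geodesic flow. Since $K\neq 0$, the
fields $X$ and $Y$ span a contact distribution, on which we consider the CR structures
\begin{equation}\label{eq:J}
  J_\la X=\la Y;\qquad\quad J_\la Y=-\la^{-1}X;\qquad\quad \la>0.
\end{equation}
The structure $J_1$ is invariant under rotation of the fibers, and it is always
embeddable. The map $v\mapsto v^\perp$ exchanges $J_\la$ and $J_{1/\la}$, so we may
assume that $\la\in(0,1)$. For the round metric, the double covers of the manifolds
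$(M,J_\la)$ are the Rossi spheres. Our main theorem decides embeddability for the
whole family.

\begin{thm}\label{t:emb}
Let $g$ be a smooth metric of positive curvature on the two-sphere. Then the
following are equivalent.
\begin{description}
\item[(a)] $(M,J_\la)$ is embeddable for some $\la\in(0,1)$;
\item[(b)] $(M,J_\la)$ is embeddable in $\C^3$ for every $\la\in(0,1)$;
\item[(c)] $g$ is a Zoll metric.
\end{description}
\end{thm}

\noindent The proof is given in Section \ref{s:pf}. That (c) implies (b) follows
quickly from \cite{LM}, which is the closest earlier work. The new point is that (a)
implies (c). Here we use the CR Paneitz operator $P$, which by a theorem of
Y.~Takeuchi (\cite{T}) is non-negative on embeddable manifolds. In Section
\ref{s:for} we compute its quadratic form for $J_\la$. We then show that
embeddability passes from one value of $\la$ to all smaller ones. Letting $\la$ tend
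to zero, we are left with the inequality
\begin{equation}\label{eq:lim}
  \int_M \frac{(X^2f)^2}{K}\,d\mu\ \geq\ \int_M (Xf)^2\,d\mu
  \qquad\hbox{for all real } f\in C^\infty(M),
\end{equation}
where $d\mu$ is the Liouville measure. This inequality contains no derivatives
transverse to the geodesic flow, and it fails near any long orbit segment that does
not close up.

In Section \ref{s:ex} we give some examples. We show that the lift of $J_\la$,
$\la\neq1$, to the three-sphere is never embeddable, which extends Rossi's example to
every positively curved metric. We also treat the other natural CR structure on a
tangent circle bundle, the one carried by the contact distribution of the geodesic
flow. For small radii it is embeddable exactly when $K$ is constant, see Proposition
\ref{p:sas}.

\

\noindent We next apply Theorem \ref{t:emb} to the problem of Hilbert and Funk.
Identify $\Sigma$ conformally with $\C\cup\{\infty\}$ and write $g=\rho\,|dz|^2$.
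For $k\in\Z$, a {\em smooth $k$-differential} is a smooth function $h$ on $\C$ such
that $z^{2k}h$ extends smoothly to $\infty$; equivalently, $h\,dz^k$ is smooth on
$\Sigma$. For $a\in\{0,1,2\}$ consider the system
\begin{equation}\label{eq:rec}
  h_{-1}=z^a;\qquad\quad
  \pa_{\ov z}h_{k+2}=k\,h_k\,\pa_z\rho-\rho\,\pa_zh_k,\qquad k=-1,1,3,\dots,
\end{equation}
in which each $h_k$ is required to be a smooth $k$-differential.

\begin{thm}\label{t:eq}
Let $g=\rho\,|dz|^2$ be a smooth metric on the two-sphere.
\begin{description}
\item[(a)] If $g$ is Zoll, then \eqref{eq:rec} is solvable for $a=0,1,2$.
\item[(b)] If $K>0$ and \eqref{eq:rec} is solvable for $a=0,1,2$, then $g$ is Zoll.
\end{description}
\end{thm}

\noindent No bound on the growth of the $h_k$ is assumed in (b). By Serre duality on
the Riemann sphere, the equation for $h_{k+2}$ has at most one solution, and it has
one if and only if
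\begin{equation}\label{eq:mom}
  \int_\C z^l\left(k\,h_k\,\pa_z\rho-\rho\,\pa_zh_k\right)dx\,dy=0
  \qquad\hbox{for } 0\leq l\leq 2k+2.
\end{equation}
Fix linear left inverses of $\pa_{\ov z}$ on differentials of positive order, for
example those given by Hodge theory for the round metric, and use them in
\eqref{eq:rec} to define $h_{k+2}$ for every $\rho$. The right-hand side of the
recursion is bilinear in $(\rho,h_k)$. Hence the integral in \eqref{eq:mom} is a
homogeneous polynomial in $\rho$ of degree $\frac{k+3}{2}$. By Theorem \ref{t:eq},
the Zoll metrics of positive curvature are precisely the common zeros with $K>0$ of
these polynomials. Hilbert's basis theorem then gives the following consequence.

\begin{cor}\label{c:alg}
Let $E$ be a finite dimensional vector space of smooth real two-forms on the Riemann
sphere. Then finitely many of the equations \eqref{eq:mom} decide whether a conformal
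metric with $K>0$ and area form in $E$ is Zoll. In particular, among such metrics the
Zoll ones are cut out by a real algebraic cone in $E$.
\end{cor}

\noindent Theorem \ref{t:eq} is proved in Section \ref{s:eq}. We do not know whether
part (b) remains true without the assumption $K>0$. The recursion \eqref{eq:rec} says
that $\sum_k h_k\,dz^k$ is a formal first integral of the geodesic flow. Series of
this kind are a standard tool on surfaces without conjugate points (\cite{PSU}), and
they are interpreted as holomorphic functions on a twistor space in \cite{BP} and
\cite{BLP}. We make use of both points of view.

\

\noindent The appendix contains short proofs of two known integral identities for
$P$, in the normalization used here.

\subsection{Notation and preliminaries}\label{ss:not}

Let $(M,J,\theta)$ be a compact strictly pseudoconvex pseudohermitian three-manifold,
oriented by $\theta\wedge d\theta$. As in \cite{L} we use a coframe with
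$d\theta=i\theta^1\wedge\theta^\ou$. The connection form $\omega_1^1$, the torsion
$A_{11}$ and the Tanaka-Webster curvature $R$ are determined by
$$
  d\theta^1=\theta^1\wedge\omega_1^1+A_{\ou\ou}\,\theta\wedge\theta^\ou;\qquad
  \omega_1^1+\ov{\omega_1^1}=0;\qquad
  d\omega_1^1=R\,\theta^1\wedge\theta^\ou\pmod\theta.
$$
Indices after a comma denote covariant derivatives, and $0$ stands for the Reeb
direction. We set
$$
  \Delta_bu=u_{,1\ou}+u_{,\ou1};\qquad \Box_bu=-2u_{,\ou1};\qquad
  Pu=4\left(u_{,\ou11}+iA_{11}u_{,\ou}\right)_{,\ou}.
$$
The Paneitz operator $P$ is real and symmetric (\cite{GL}). We will use two formulas
for it. Given a real function $f$, let $\sigma_f$ be the unique one-form which equals
$-df\circ J$ on $\ker\theta$ and satisfies $\theta\wedge d\sigma_f=0$. Then, as in
\cite{T},
\begin{equation}\label{eq:hel}
  \int_M f\,Pf\ \theta\wedge d\theta=-\int_M\sigma_f\wedge d\sigma_f.
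\end{equation}
Moreover, for every smooth complex function $u$ one has
\begin{equation}\label{eq:boch}
  \int_M|\Box_bu|^2\,\theta\wedge d\theta=\int_M\left(2|u_{,\ou\ou}|^2
  +2R|u_{,\ou}|^2+\frac12\,\ov u\,Pu\right)\theta\wedge d\theta.
\end{equation}
This is the integrated Bochner formula of \cite{CCY}. We have written it as in
\cite{CMY}, where it appears on asymptotically flat manifolds with the mass as a
boundary term. We will need the following results.

\begin{thm}\label{t:known}
Let $M$ be a compact strictly pseudoconvex CR three-manifold.
\begin{description}
\item[(a)] {\rm (\cite{T})} If $M$ is embeddable, then $P$ is non-negative.
\item[(b)] {\rm (\cite{BE})} The spectrum of $\Box_b$ in $(0,\infty)$ consists of
eigenvalues of finite multiplicity, with smooth eigenfunctions.
\item[(c)] {\rm (\cite{K}, see also \cite{BE})} If the positive spectrum of $\Box_b$
is bounded away from zero, that is if $\ov\pa_b$ has closed range, then $M$ is
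embeddable.
\end{description}
\end{thm}

\begin{thm}\label{t:GG} {\rm (\cite{GG})}
If all the geodesics of a smooth metric on the two-sphere are closed, then the metric
is Zoll.
\end{thm}

\noindent We write $\|\cdot\|$ for the $L^2$ norm and $H^m$ for the usual Sobolev
spaces. The letter $C$ denotes a positive constant that may change from line to line.

\section{The structures $J_\la$ and an integral formula for the Paneitz
operator}\label{s:for}

\subsection{Fourier analysis on the unit tangent bundle}

The facts recalled before Lemma \ref{l:en} hold on any closed oriented surface, see
\cite{GK}. Let $V$ generate the rotation of the fibers of $M$. Then
\begin{equation}\label{eq:br}
  [V,X]=Y;\qquad\quad [V,Y]=-X;\qquad\quad [X,Y]=KV,
\end{equation}
and the coframe $(\alpha,\beta,\psi)$ dual to $(X,Y,V)$ satisfies
\begin{equation}\label{eq:str}
  d\alpha=\psi\wedge\beta;\qquad\quad d\beta=\alpha\wedge\psi;\qquad\quad
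  d\psi=-K\,\alpha\wedge\beta.
\end{equation}
The three vector fields preserve the measure $d\mu=|\alpha\wedge\beta\wedge\psi|$.
Set
$$
  \Omega_k=\{u\in C^\infty(M):Vu=iku\};\qquad\quad \eta_\pm=\frac12(X\mp iY).
$$
Every smooth function is the sum of its modes $u_k\in\Omega_k$, and these decay
faster than any power of $|k|$ in each $H^m$. By \eqref{eq:br} we have
$\eta_\pm\Omega_k\subseteq\Omega_{k\pm1}$ and
\begin{equation}\label{eq:comm}
  [\eta_+,\eta_-]=-\frac k2K\qquad\hbox{on }\Omega_k.
\end{equation}
Since $\eta_+^*=-\eta_-$, it follows that
\begin{equation}\label{eq:GK}
  \|\eta_-u\|^2=\|\eta_+u\|^2+\frac k2\int_MK|u|^2\,d\mu\qquad\hbox{for }u\in\Omega_k.
\end{equation}
If $g=\rho\,|dz|^2$ and $\varphi$ is the argument of $dz(v)$, then
$$
  \eta_+=\rho^{-\frac12}e^{i\varphi}\left(\pa_z+\frac i2\,\frac{\pa_z\rho}{\rho}\,
  \pa_\varphi\right);\qquad\quad \eta_-=\ov{\eta_+}.
$$
Evaluation on unit vectors, $h\mapsto h\,\rho^{-k/2}e^{ik\varphi}$, identifies smooth
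$k$-differentials with $\Omega_k$. Under this identification
\begin{equation}\label{eq:loc}
  \eta_-h=\rho^{-1}\pa_{\ov z}h;\qquad\quad \eta_+h=\pa_zh-k\,\rho^{-1}h\,\pa_z\rho.
\end{equation}
Therefore the differential equations in \eqref{eq:rec} take the form
\begin{equation}\label{eq:w}
  \eta_-w_{k+2}+\eta_+w_k=0,\qquad\quad w_k\in\Omega_k.
\end{equation}
Positive curvature gives an a priori bound for such sequences.

\begin{lem}\label{l:en}
Suppose that $K>0$ and that \eqref{eq:w} holds for all integers $k\geq-1$. Then
$\|w_k\|$ and $\|\eta_+w_k\|$ are bounded as $k\to+\infty$.
\end{lem}

\begin{pf}
By \eqref{eq:w} and \eqref{eq:GK},
$$
  \|\eta_+w_k\|^2=\|\eta_+w_{k+2}\|^2+\frac{k+2}{2}\int_MK|w_{k+2}|^2\,d\mu.
$$
Hence $\|\eta_+w_k\|$ is non-increasing along even and along odd $k\geq-1$. The same
identity then bounds $\|w_{k+2}\|$.
\end{pf}

\noindent The $(0,1)$ direction of $J_\la$ is spanned by $X+i\la Y$, or equivalently by
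\begin{equation}\label{eq:L}
  L_s=\eta_-+s^2\eta_+,\qquad\quad\hbox{where}\quad \la=\frac{1-s^2}{1+s^2},\quad
  s\in(0,1).
\end{equation}
From now on $s$ and $\la$ are always related in this way. Notice that $s$ increases to
$1$ as $\la$ decreases to $0$. A series $\sum_ks^kw_k$ is formally annihilated by
$L_s$ exactly when \eqref{eq:w} holds for all $k$, a condition which does not involve
$s$.

\subsection{The integral formula}

Assume that $K>0$, and take the contact form $\theta=-\psi$. Then
$d\theta(X,J_\la X)=\la K>0$.

\begin{pro}\label{p:Q}
For a real function $f\in C^\infty(M)$ let $Q_\la(f)=\int_Mf\,Pf\,\theta\wedge d\theta$,
where $P$ is the Paneitz operator of $(J_\la,\theta)$. Then
\begin{align}\label{eq:Q}
  Q_\la(f)=\int_M\Big\{&\frac1K\left(\la^{-1}X^2f+\la Y^2f\right)^2-K(Vf)^2\\
  &-\left(\la^{-2}-1\right)(Xf)^2+\left(1-\la^2\right)(Yf)^2\Big\}\,d\mu.\nonumber
\end{align}
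\end{pro}

\begin{pf}
Write $\sigma_f=p\,\alpha+q\,\beta+r\,\psi$. By \eqref{eq:J} we have $p=-\la Yf$ and
$q=\la^{-1}Xf$. From \eqref{eq:br} we get
$$
  d\sigma_f(X,Y)=Xq-Yp-Kr;\qquad d\sigma_f(Y,V)=Yr-Vq-p;
$$
$$
  d\sigma_f(V,X)=Vp-Xr-q.
$$
The condition $\theta\wedge d\sigma_f=0$ means that the first expression vanishes, so
$$
  Kr=Xq-Yp=\la^{-1}X^2f+\la Y^2f.
$$
Since $\theta\wedge d\theta=-K\,\alpha\wedge\beta\wedge\psi$, the frame $(X,Y,V)$ is
negatively oriented. Formula \eqref{eq:hel} and an integration by parts give
\begin{align*}
  Q_\la(f)&=\int_M\left[\,p\,(Yr-Vq-p)+q\,(Vp-Xr-q)\,\right]d\mu\\
  &=\int_M\left(Kr^2-2p\,Vq-p^2-q^2\right)d\mu.
\end{align*}
It remains to compute $I=-\int_Mp\,Vq\,d\mu=\int_MYf\cdot VXf\,d\mu$. Using
$VX=XV+Y$ we find
$$
  I=\int_M\left((Yf)^2-XYf\cdot Vf\right)d\mu.
$$
Moving $V$ to the first factor instead, and using $VY=YV-X$, we find
$$
  I=\int_M\left((Xf)^2+YXf\cdot Vf\right)d\mu.
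$$
Adding the two expressions gives
$2I=\int_M\left((Xf)^2+(Yf)^2-K(Vf)^2\right)d\mu$, and \eqref{eq:Q} follows.
\end{pf}

\section{Proof of Theorem \ref{t:emb}}\label{s:pf}

The first step is the following proposition, which is proved in the next subsection.

\begin{pro}\label{p:prop}
Suppose that $K>0$ and that $J_{\la_0}$ is embeddable for some $\la_0\in(0,1)$. Then
$J_\la$ is embeddable for every $\la\in(0,\la_0]$.
\end{pro}

\noindent The behavior of embeddability across general complex cobordisms is studied
in \cite{EH}. In our situation there is a short direct argument.

\subsection{Propagation of embeddability}\label{ss:prop}

\begin{lem}\label{l:open}
Under the assumptions of Proposition \ref{p:prop} there is $\varepsilon>0$ such that
$J_\la$ is embeddable for $\la\in(\la_0-\varepsilon,\la_0]$.
\end{lem}

\begin{pf}
Let $s_0$ correspond to $\la_0$ and fix $s_1\in(s_0,1)$. Let $u=\sum_ku_k$ be a smooth
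function with $L_{s_0}u=0$. The functions $w_k=s_0^{-k}u_k$ satisfy \eqref{eq:w} for
all $k\in\Z$. We claim that
$$
  u^{(s)}=\sum_{k\in\Z}s^kw_k
$$
converges in every $H^m$, uniformly for $s\in[s_0,s_1]$.

For $k\leq0$ we have $\|s^kw_k\|_{H^m}\leq\|u_k\|_{H^m}$, which is summable. For $k>0$
choose an integer $n\geq2$ so large that $s_1s_0^{-1/n}<1$. Interpolation and Lemma
\ref{l:en} give
$$
  \|s^kw_k\|_{H^m}\leq C\,s_1^k\,\|w_k\|^{1-\frac1n}\,\|w_k\|_{H^{mn}}^{\frac1n}
  \leq C\left(s_1s_0^{-1/n}\right)^k,
$$
which is also summable. This proves the claim.

Thus $u^{(s)}$ is smooth, $L_su^{(s)}=0$, and $u^{(s)}\to u$ in $C^1$ as
$s\downarrow s_0$. We apply this to each component of a CR embedding of
$(M,J_{\la_0})$. Since embeddings of a compact manifold form a $C^1$-open set, we
obtain the conclusion.
\end{pf}

\noindent The next lemma is a special case of C.~Epstein's theorem that embeddable
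structures form a closed set (\cite{E2}). We include a proof based on
\eqref{eq:boch}, in the spirit of \cite{CCY}.

\begin{lem}\label{l:closed}
Suppose that $K>0$, that $\la_j\to\la_*>0$, and that each $J_{\la_j}$ is embeddable.
Then $J_{\la_*}$ is embeddable.
\end{lem}

\begin{pf}
By Theorem \ref{t:known} (a) we have $Q_{\la_j}\geq0$, and hence $Q_{\la_*}\geq0$ by
\eqref{eq:Q}. In the rest of the proof all operators and norms refer to
$(J_{\la_*},\theta)$. As $P$ is real and symmetric, it is non-negative on complex
functions too.

If $J_{\la_*}$ is not embeddable, then by Theorem \ref{t:known} (b) and (c) there are
smooth eigenfunctions $u_j$ of $\Box_b$ with distinct positive eigenvalues
$\nu_j\to0$. The tensors $\zeta_j=(u_j)_{,\ou}$ are nonzero and mutually orthogonal,
and we normalize them so that $\|\zeta_j\|=1$. Then
$$
  4\|\zeta_{j,1}\|^2=\|\Box_bu_j\|^2=2\nu_j,
$$
while \eqref{eq:boch} gives $\|\zeta_{j,\ou}\|^2\leq\nu_j+\max_M|R|$. So the $\zeta_j$
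are bounded in the first Folland-Stein space, which embeds compactly in $L^2$
(\cite{FS}). This is impossible for an orthonormal sequence.
\end{pf}

\noindent To prove Proposition \ref{p:prop}, let $\la_*$ be the infimum of those
$\la\in(0,\la_0]$ for which all the structures with parameter in $[\la,\la_0]$ are
embeddable. If $\la_*>0$, then $J_{\la_*}$ is embeddable by Lemma \ref{l:closed}, and
Lemma \ref{l:open} contradicts the definition of $\la_*$. Hence $\la_*=0$.

\subsection{The Paneitz inequality along the geodesic flow}\label{ss:flow}

\begin{pro}\label{p:closed}
Suppose that $K\geq\kappa>0$ and that $J_{\la_0}$ is embeddable for some
$\la_0\in(0,1)$. Then \eqref{eq:lim} holds, and every geodesic is closed, of length at
most $2\pi/\sqrt\kappa$.
\end{pro}

\begin{pf}
By Proposition \ref{p:prop} and Theorem \ref{t:known} (a) we have $Q_\la\geq0$ for all
$\la\in(0,\la_0]$. For fixed $f$, formula \eqref{eq:Q} gives
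$$
  0\leq\lim_{\la\to0}\la^2Q_\la(f)=\int_M\left(\frac{(X^2f)^2}{K}-(Xf)^2\right)d\mu,
$$
which is \eqref{eq:lim}.

Let $\phi_t$ be the geodesic flow. Suppose that the orbit of some $v\in M$ is not
periodic, or has least period greater than $2\pi/\sqrt\kappa$. Then
$t\mapsto\phi_t(v)$ is injective on $[0,\ell]$ for some $\ell>2\pi/\sqrt\kappa$. If
$D$ is a small enough disc through $v$ transverse to $X$, the map
$(y,t)\mapsto\phi_t(y)$ embeds $D\times[0,\ell]$ in $M$. In these coordinates
$X=\pa_t$. Since the flow preserves $d\mu$, we have $d\mu=dm(y)\,dt$ for a smooth
positive measure $dm$ on $D$.

The function $h(t)=1-\cos(2\pi t/\ell)$ belongs to $H^2_0(0,\ell)$ and satisfies
$$
  \int_0^\ell(h'')^2\,dt=\frac{4\pi^2}{\ell^2}\int_0^\ell(h')^2\,dt
  <\kappa\int_0^\ell(h')^2\,dt.
$$
By approximation, the strict inequality between the first and last terms holds for
some $h\in C_c^\infty(0,\ell)$. With this $h$, and with a nonzero
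$\chi\in C_c^\infty(D)$, let $f=\chi(y)h(t)$, extended by zero. Then
$$
  \int_M\left(\frac{(X^2f)^2}{K}-(Xf)^2\right)d\mu\leq
  \int_D\chi^2\,dm\int_0^\ell\left(\frac{(h'')^2}{\kappa}-(h')^2\right)dt<0,
$$
which contradicts \eqref{eq:lim}.
\end{pf}

\subsection{The embedding associated with a Zoll metric}\label{ss:LM}

In this subsection no assumption is made on the sign of $K$. The real directions
divide $\mathbb{P}(T\Sigma\otimes\C)$ into two open disc bundles. If $(e_1,e_2)$ is a
local oriented orthonormal frame and $e=e_1+ie_2$, one of them is
$$
  U=\left\{\,[e+\zeta\,\ov e]\ :\ |\zeta|<1\,\right\}.
$$
It has a complex structure whose $(0,1)$ space at $[w]$ is spanned by
$\pa/\pa\ov\zeta$ and by the Levi-Civita horizontal lift of the complex vector $w$.

\begin{thm}\label{t:LM} {\rm (\cite{LM}, Section 3)}
If $g$ is a smooth Zoll metric, there is a biholomorphism $\Psi$ from $U$ onto an
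open subset of $\C\mathbb{P}^2$.
\end{thm}

\noindent On $N=M\times(0,1)$, with coordinate $s$ on the second factor, we consider
the vector fields $L=\eta_-+s^2\eta_+$ and $B=s\,\pa_s+iV$.

\begin{pro}\label{p:F}
If $g$ is Zoll, there are a nondegenerate quadratic form $q$ on $\C^3$ and a
diffeomorphism $F$ from $N$ onto an open subset of $\{q=1\}$ such that
$$
  LF=BF=0;\qquad F(-v,s)=-F(v,s);\qquad |F(v,s)|\leq\frac Cs\quad\hbox{for }
  s\leq\frac12.
$$
\end{pro}

\begin{pf}
The section $\Gamma=\{\zeta=0\}$ of $U$ is parallel. The horizontal lift of $e$ is
therefore tangent to it, and so $\Gamma$ is a complex curve. Its normal bundle is
${\rm Hom}(\C e,\C\ov e)$, whose degree has absolute value $4$. Hence $\Psi(\Gamma)$
is a smooth conic $\{q=0\}$.

Define $\iota:N\to U$ by $\iota(v,s)=[v+i\la v^\perp]$. If
$v=\cos\varphi\,e_1+\sin\varphi\,e_2$, then
$$
  \iota(v,s)=\left[e+(se^{i\varphi})^2\,\ov e\right].
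$$
Thus $\iota$ is a double covering of $U\setminus\Gamma$, with deck transformation
$v\mapsto-v$, and it sends $B$ to a multiple of $\pa/\pa\ov\zeta$. For fixed $s$ it
commutes with parallel transport, so it sends $X+i\la Y$ to the horizontal lift of
$v+i\la v^\perp$. In particular both $L$ and $B$ are sent to $(0,1)$ vectors.

The affine quadric $\{q=1\}$ is a double cover of
$\C\mathbb{P}^2\setminus\{q=0\}$, and its sheets are exchanged along a meridian of the
conic. The group $\pi_1(N)$ is generated by a fiber of $M\to\Sigma$, which
$\Psi\circ\iota$ maps to twice a meridian. So $\Psi\circ\iota$ lifts to a local
diffeomorphism $F:N\to\{q=1\}$, with $LF=BF=0$. Half a fiber is mapped to a single
meridian, which gives $F(-v,s)=-F(v,s)$. It follows that $F$ is injective.

Finally, if $x\in\C^3$ represents $\Psi(\iota(v,s))$, then
$|F(v,s)|^2=|x|^2/|q(x)|$. As $\Psi$ is a diffeomorphism near $\Gamma$ and the conic
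is smooth, this quotient is at most $C/|\zeta|=C/s^2$ for $s\leq\frac12$.
\end{pf}

\subsection{Conclusion of the proof of Theorem \ref{t:emb}}

If (a) holds, all geodesics are closed by Proposition \ref{p:closed}, and Theorem
\ref{t:GG} gives (c). If (c) holds, the map $F(\cdot,s)$ of Proposition \ref{p:F} is
a CR embedding of $(M,J_\la)$ in $\C^3$, which gives (b). Clearly (b) implies (a).

\section{Some examples}\label{s:ex}

We first consider the lifts of the structures $J_\la$ to the three-sphere. We then
compute a quadratic equation of the system \eqref{eq:mom} for surfaces of revolution.
Finally we study the CR structures on the contact distribution of the geodesic flow.

\subsection{Non-embeddable structures on the three-sphere}

\begin{pro}\label{p:rossi}
Let $K>0$ and $\la\in(0,1)$. Then the lift of $J_\la$ to the double cover
$\tilde M\cong S^3$ of $M$ is not embeddable.
\end{pro}

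\begin{pf}
Suppose that it is. The arguments of Subsections \ref{ss:prop} and \ref{ss:flow} apply
on $\tilde M$, with Fourier modes indexed by $k\in\frac12\Z$. So \eqref{eq:lim} holds
on $\tilde M$ and $g$ is Zoll, say with geodesics of length $\ell$. The velocity of a
simple closed curve is a non-contractible loop in $M$. The lifted flow is therefore a
free circle action of period $2\ell$. Taking $f=\chi(y)h(t)$ near one orbit and
shrinking the support of $\chi$, we obtain
\begin{equation}\label{eq:per}
  \int_0^{2\ell}\frac{(h'')^2}{K}\,dt\geq\int_0^{2\ell}(h')^2\,dt
\end{equation}
for every smooth $2\ell$-periodic function $h$.

All solutions of the Jacobi equation $y''+Ky=0$ are $\ell$-periodic, so a nonzero
solution vanishing at $0$ has another zero in $(0,\ell)$. Hence there is
$\xi\in C_c^\infty(0,\ell)$ with $\int(\xi')^2<\int K\xi^2$. Extend it by
$\xi(t+\ell)=-\xi(t)$. Then $K\xi$ has mean zero, and $h''=-K\xi$ has a
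$2\ell$-periodic solution. With integrals and norms taken over $[0,2\ell]$, the number
$I=\int K\xi^2=\int(h'')^2/K$ satisfies
$$
  0<I=\int h'\xi'\leq\|h'\|\,\|\xi'\|<\|h'\|\,I^{\frac12}.
$$
Thus $I<\|h'\|^2$, which contradicts \eqref{eq:per}.
\end{pf}

\subsection{Surfaces of revolution}

Let $\rho=\rho(\tau)$ with $\tau=|z|^2$, and write the metric also as
$dt^2+r(t)^2d\vartheta^2$, so that $r^2=\tau\rho$ and $\rho\,d\tau=2r\,dt$. For $a=1$
the system \eqref{eq:rec} is solved by $h_1=-\ov z\rho$ and $h_k=0$ for $k\geq3$. This
is Clairaut's integral.

For $a=0$ one finds $h_1=z^{-2}A(\tau)$, where $A=\int_0^\tau\rho-\tau\rho$. The
integral in \eqref{eq:mom} with $k=1$ and $l=3$ is
$$
  \pi\int_0^\infty\left(\tau\rho'A+2\rho A-\tau\rho A'\right)d\tau
  =\frac\pi2\left(\int_0^\infty\rho\,d\tau\right)^2-3\pi\int_0^\infty\tau\rho^2\,d\tau.
$$
Its vanishing means that
$$
  3\int r^3\,dt=\left(\int r\,dt\right)^2.
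$$
This agrees with the classical description of the Zoll metrics of revolution
(\cite{Be}, Chapter 4). Up to scaling these have $r=\sin x$ and
$dt=(1+b(\cos x))\,dx$, with $x\in[0,\pi]$ and $b$ odd, and both sides are then equal
to $4$.

\subsection{CR structures on the contact distribution of the geodesic flow}

Now let $\Sigma$ be any closed connected oriented surface. For $r>0$ let $J'_r$ be the
CR structure on $\ker\alpha$ whose $(0,1)$ direction is spanned by $V+irY$. Up to
conjugation, this is the structure induced on the tangent circle bundle of radius $r$
by the standard almost complex structure of $T\Sigma$ (see \cite{Bl}).

\begin{pro}\label{p:sas}
If $K$ is constant, then $J'_r$ is embeddable for every $r>0$. If $K$ is not constant,
then $J'_r$ is non-embeddable for all sufficiently small $r$.
\end{pro}

\begin{pf}
For the first statement we may rescale so that $K\in\{1,0,-1\}$. Realize the universal
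cover as the unit sphere, the plane or the hyperboloid, and write its unit tangent
vectors as pairs $(x,v)$. Then $Vx=Yv=0$ and $Vv=Yx=v^\perp$, so the components of
$x-irv$ are CR functions. They embed $M$ in $\C^3$ if $K=1$, and in $(\C^*)^2$ if
$K=0$. If $K=-1$, the map $(x,w)\mapsto(x-iw)/\sqrt{1+|w|^2}$ identifies the tangent
bundle of the hyperboloid equivariantly with an open subset of its complexification.
So $(M,J'_r)$ bounds a compact complex surface, namely the disc bundle of radius $r$.
The boundary is strictly pseudoconvex for small $r$, because the zero section is
totally real. It remains so for all $r$, because its Levi form never degenerates.
Such boundaries are embeddable (\cite{K}).

For the second statement take $\theta=\alpha/r$ and
$\theta^1=(\psi+i\beta/r)/\sqrt2$. From \eqref{eq:str} we find
$$
  \omega_1^1=-\frac i2(1+r^2K)\,\theta;\qquad R=\frac12(1+r^2K);\qquad
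  \Box_b=(-V+irY)(V+irY).
$$
Moreover $\theta\wedge d\theta$ is a constant multiple of $d\mu$. If $J'_r$ is
embeddable and $r^2|K|\leq\frac12$, then \eqref{eq:boch} and Theorem \ref{t:known} (a)
give
\begin{equation}\label{eq:gap}
  \|(-V+irY)w\|\geq\frac12\|w\|\qquad\hbox{whenever }w=(V+irY)u,\quad u\in C^\infty(M).
\end{equation}
Write $V+irY=V-rS$, where $S=\eta_+-\eta_-$. Given a real $f\in\Omega_0$, set
$$
  f_0=f;\qquad f_1=-i(\eta_+f+\eta_-f);\qquad f_2=-\frac12(\eta_+^2f+\eta_-^2f).
$$
By \eqref{eq:comm} we have $Vf_1=Sf_0$ and $Vf_2=Sf_1$. Since $Sf_2$ has only odd
modes, there is $f_3$ with only odd modes such that $Vf_3=Sf_2$. Its modes of degree
$\pm1$ are $\frac1{2i}\eta_\mp\eta_\pm^2f$. Using \eqref{eq:comm} again, the mode of
degree zero of $Sf_3$ is
\begin{align*}
  \gamma&=\frac1{2i}\left(\eta_+^2\eta_-^2f-\eta_-^2\eta_+^2f\right)
  =\frac1{4i}\left(\eta_+(K\eta_-f)-\eta_-(K\eta_+f)\right)\\
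  &=\frac18\left(XK\cdot Yf-YK\cdot Xf\right).
\end{align*}
If $K$ is not constant, we can choose $f$ so that $\gamma\not\equiv0$. Let $f_4$ solve
$Vf_4=Sf_3-\gamma$, and put $u=-r^{-4}\sum_{j=0}^4r^jf_j$. Then
$$
  w=(V-rS)u=\gamma+rSf_4.
$$
As $r\to0$ we have $\|w\|\to\|\gamma\|>0$, while $\|(-V+irY)w\|\to0$ because
$V\gamma=0$. So \eqref{eq:gap} fails for all small $r$.
\end{pf}

\section{Proof of Theorem \ref{t:eq}}\label{s:eq}

By \eqref{eq:loc}, the kernel of $\eta_-$ on $\Omega_k$ is the space of holomorphic
$k$-differentials on the Riemann sphere. It is trivial for $k\geq1$, and for $k=-1$ it
has the basis $1,z,z^2$. Thus \eqref{eq:rec} is solvable for $a=0,1,2$ if and only if
the following holds.
\begin{description}
\item[$(*)$] Every $w_{-1}\in\Omega_{-1}$ with $\eta_-w_{-1}=0$ is the first term of a
sequence $w_{-1},w_1,w_3,\dots$ satisfying \eqref{eq:w}.
\end{description}

\subsection{Necessity of the equations}

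Let $g$ be Zoll and let $F$ be as in Proposition \ref{p:F}. For a linear form $c$ on
$\C^3$, expand $c(F)$ in Fourier modes. Since $BF=0$, the mode of degree $k$ has the
form $s^kw_k$, with $w_k\in\Omega_k$ independent of $s$. The bound $|F|\leq C/s$ forces
$w_k=0$ for $k<-1$, and the oddness of $F$ forces $w_k=0$ for even $k$. The equation
$LF=0$ then gives $\eta_-w_{-1}=0$ and \eqref{eq:w}.

Suppose that $w_{-1}=0$. By \eqref{eq:w} and the injectivity of $\eta_-$ in positive
degrees, all the $w_k$ vanish. So $c$ vanishes on an open subset of $\{q=1\}$, and
hence $c=0$. The map $c\mapsto w_{-1}$ is therefore an injective linear map between
spaces of dimension three. It is surjective, which proves $(*)$.

\subsection{Sufficiency of the equations}

Suppose that $K>0$ and that $(*)$ holds. Grouping the three solutions, we obtain
$\C^3$-valued functions $w_{-1},w_1,w_3,\dots$ satisfying \eqref{eq:w}, with
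$$
  w_{-1}=\rho^{\frac12}e^{-i\varphi}\,(1,z,z^2).
$$
The map $w_{-1}:M\to\C^3\setminus\{0\}$ is an embedding. Indeed it covers the Veronese
embedding of $\Sigma$ in $\C\mathbb{P}^2$, and it embeds each fiber as a circle in the
corresponding complex line.

We apply Lemma \ref{l:en}, with the terms of even index equal to zero. It shows that
$$
  G(v,s)=\sum_{k=-1,1,3,\dots}s^kw_k(v)
$$
converges in $L^2_{loc}(N)$. Each term is annihilated by $B$. Applying $L$ to the sum
of the terms up to index $k$ leaves $s^{k+2}\eta_+w_k$, which tends to zero in
$L^2_{loc}(N)$ by the same lemma. So $LG=BG=0$ in the sense of distributions. The real
and imaginary parts of $L$ and $B$ span the tangent bundle of $N$. This system is
therefore elliptic, and $G$ is smooth.

The functions $2^{-k}w_k$ are the Fourier modes of the smooth map $G(\cdot,\frac12)$,
so $\|w_k\|_{C^1}\leq C\,2^k$. For $s\leq\frac14$ we deduce that
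$$
  \left\|s\,G(\cdot,s)-w_{-1}\right\|_{C^1}\leq C\sum_{k\geq1}s^{k+1}2^k\leq Cs^2.
$$
For small $s$ the map $s\,G(\cdot,s)$ is then an embedding of $M$ in $\C^3$, and its
components are annihilated by $L_s$. Hence $J_\la$ is embeddable for some
$\la\in(0,1)$, and $g$ is Zoll by Theorem \ref{t:emb}. This completes the proof.

\section{Appendix: two identities in pseudohermitian geometry}\label{s:app}

We use the commutation relations of \cite{L}, Lemma 2.3. For a function $u$ they give
$$
  u_{,1\ou}-u_{,\ou1}=iu_{,0};\qquad u_{,01}-u_{,10}=A_{11}u_{,\ou};\qquad
  u_{,0\ou}-u_{,\ou0}=A_{\ou\ou}u_{,1},
$$
and for $\zeta=u_{,\ou}$ they give
\begin{equation}\label{eq:cz}
  \zeta_{,1\ou}-\zeta_{,\ou1}=i\zeta_{,0}-R\,\zeta.
\end{equation}

\subsection{Proof of \eqref{eq:hel}}

The conditions defining $\sigma_f$ give
$$
  \sigma_f=i\left(f_{,\ou}\,\theta^\ou-f_{,1}\,\theta^1\right)-(\Delta_bf)\,\theta.
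$$
Since $\Delta_bf=2f_{,\ou1}+if_{,0}$, the coefficient of $\theta\wedge\theta^1$ in
$d\sigma_f$ is
$$
  iA_{11}f_{,\ou}-if_{,10}+(\Delta_bf)_{,1}=2\left(f_{,\ou11}+iA_{11}f_{,\ou}\right).
$$
The coefficient of $\theta\wedge\theta^\ou$ is its conjugate. Therefore
$$
  \sigma_f\wedge d\sigma_f=4\,{\rm Re}\left[f_{,\ou}\left(f_{,\ou11}
  +iA_{11}f_{,\ou}\right)\right]\theta\wedge d\theta,
$$
and \eqref{eq:hel} follows on integrating by parts.

\subsection{Proof of \eqref{eq:boch}}

All integrals are taken with respect to $\theta\wedge d\theta$. Multiplying
\eqref{eq:cz} by $\ov\zeta$ and integrating, we get
$$
  \|\zeta_{,\ou}\|^2-\|\zeta_{,1}\|^2=\int_Mi\zeta_{,0}\,\ov\zeta-\int_MR|\zeta|^2.
$$
The other commutation relations give
$i\zeta_{,0}=u_{,1\ou\ou}-iA_{\ou\ou}u_{,1}-\zeta_{,1\ou}$. As $P$ is real, this
implies
$$
  \int_Mi\zeta_{,0}\,\ov\zeta=\|\zeta_{,1}\|^2-\frac14\int_M\ov u\,Pu.
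$$
Combining the last two formulas with $\Box_bu=-2\zeta_{,1}$, we obtain
\eqref{eq:boch}.

\end{document}
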